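\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mca}{\mathcal{A}}
\DeclareMathOperator{\Gr}{Gr}

\title{Stability of Grassmannian cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cluster algebra, Grassmannian, Young tableau, denominator vector, quasi-automorphism.}
\subjclass[2020]{13F60, 14M15}

\begin{document}

\begin{abstract}
We show that a function of some of the columns of a $k\times n$ matrix is a cluster variable for $\Gr(k,n)$ if and only if it is a cluster variable for the smaller Grassmannian formed by these columns. This proves the relabeling conjecture of Cheung, Dechant, He, Heyes, Hirst and Li. We deduce that for $k\geq 3$, the number of cluster variables of degree $d$ in $\Gr(k,n)$ is a polynomial in $n$ of degree exactly $kd$, and we confirm the conjectured polynomial when $k=d=3$. The underlying result holds for every cluster algebra of geometric type: it identifies the cluster variables lying in the field generated by any part of a cluster.
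\end{abstract}

\maketitle

\section*{Introduction}

The homogeneous coordinate ring of the Grassmannian $\Gr(k,n)$ is a cluster algebra \cite{Scott}. Outside of a short list of cases it has infinitely many cluster variables, and a basic problem is to say which polynomials in the Pl\"ucker coordinates they are. Each of them is labeled by a rectangular semistandard tableau \cite{CDFL}, so one can equally ask which tableaux occur.

On the basis of large computations, Cheung, Dechant, He, Heyes, Hirst and Li \cite{CDH} conjectured that the answer depends only on the relative order of the entries of the tableau. In particular, it should not depend on $n$. We call this the \emph{relabeling conjecture}. They also conjectured formulas, polynomial in $n$, for the number $N_{k,n,d}$ of cluster variables of degree $d$ when $(k,d)$ is $(3,3)$, $(3,4)$ or $(4,3)$.

One half of the relabeling conjecture is well known: a cluster variable remains one when an unused column is added to the matrix, cf.~\cite{GG}. The content lies in the other half. A sequence of mutations producing a cluster variable $x$ may pass through variables involving every column, even though $x$ itself involves only a few. One has to show that there is another sequence which never uses the extra columns.

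Earlier evidence comes from explicit descriptions in low degree or for small Grassmannians. See \cite{BBG} for degree two, \cite{Scott} for finite type, \cite{Braid} for $\Gr(3,9)$ and $\Gr(4,8)$, and \cite{BCG} for evidence from webs when $k=3$. Our argument does not describe the cluster variables, and applies to all $k$, $n$ and $d$. We prove the following.
\begin{itemize}
\item The relabeling conjecture is true (Corollary~\ref{tableaux}). Relabeling also preserves and reflects compatibility of cluster variables (Theorem~\ref{stability}).
\item For all $k\geq 3$ and $d\geq 1$, the number $N_{k,n,d}$ is given for every $n\geq k$ by a single polynomial in $n$, of degree exactly $kd$ (Theorem~\ref{polynomial}).
\item The conjectured formula $N_{3,n,3}=24\binom n8+9\binom n9$ holds (Corollary~\ref{cubic}).
\end{itemize}
We do not prove the other two formulas of \cite{CDH}. We reduce each of them to the cases $n\leq 12$, cf.~Remark~\ref{remaining}.

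The main external input is the work of Cao and Li \cite{CL} on denominator vectors. We observe that a cluster variable which does not depend on an initial variable cannot have any neighbor of that variable in its denominator. The theorems of Cao and Li convert this into a sequence of mutations avoiding all such neighbors.

\medskip

Section~\ref{PrelimSecn} fixes notation and states the results we quote. Section~\ref{SubfieldSecn} treats an arbitrary cluster algebra of geometric type, and Section~\ref{StabilitySecn} specializes to Grassmannians. In Section~\ref{BraidSecn} we combine relabeling with a braid symmetry to obtain a substitution that raises the degree of a cluster variable. Section~\ref{CountSecn} contains the enumerative consequences.

\section{Preliminaries on cluster algebras and Grassmannians}\label{PrelimSecn}

We write $[a,b]=\{a,\dots,b\}$ and $[n]=[1,n]$.

A \emph{seed} of geometric type is a pair $\Sigma=(\mathbf x,\tilde B)$. Here $\mathbf x=(x_i)_{i\in V}$ is a finite family of algebraically independent elements over $\bbc$, and $V$ is divided into \emph{mutable} and \emph{frozen} indices. The integer matrix $\tilde B=(b_{ij})$ has rows indexed by $V$ and columns indexed by the mutable indices, and its mutable square part is skew-symmetrizable. Mutation at a mutable index $j$ replaces $x_j$ by $x_j'$, where
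\begin{equation}\label{exchange}
x_jx_j'=P_j:=\prod_{b_{ij}>0}x_i^{b_{ij}}+\prod_{b_{ij}<0}x_i^{-b_{ij}}.
\end{equation}
It negates row $j$ and column $j$ of $\tilde B$, and replaces every other entry $b_{il}$ by
\begin{equation}\label{matrixmutation}
b_{il}+\tfrac12\bigl(|b_{ij}|\,b_{jl}+b_{ij}\,|b_{jl}|\bigr).
\end{equation}
We record the $j$th column of $\tilde B$ by the Laurent monomial $\hat y_j=\prod_i x_i^{b_{ij}}$.

\emph{Throughout, frozen variables are counted among the cluster variables, and they belong to every cluster.} The cluster algebra $\mca(\Sigma)$ is the $\bbc$-algebra generated by the cluster variables, so frozen variables are not inverted. A set of cluster variables is \emph{compatible} if it is contained in a cluster.

Every cluster variable $z$ is a Laurent polynomial in every cluster \cite{FZ}. For a mutable index $j$, let $-d_j(z)$ be the smallest exponent of $x_j$ in the expansion of $z$ in $\mathbf x$.

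\begin{thm}[{Cao--Li \cite[Sections 6 and 7]{CL}}]\label{CaoLi}
The following hold in $\mca(\Sigma)$.
\begin{enumerate}
\item If $z$ is a cluster variable not in $\mathbf x$, then $d_j(z)\geq 0$ for every mutable $j$. Equality holds if and only if $z$ and $x_j$ are compatible.
\item A finite set of pairwise compatible cluster variables is compatible.
\item The seeds whose clusters contain a given set of cluster variables form a connected subgraph of the exchange graph.
\end{enumerate}
\end{thm}

\medskip

Now let $1\leq k\leq n$, and let $(z_{ij})$ be a generic $k\times n$ matrix with columns $v_1,\dots,v_n$. For a $k$-subset $I\subset[n]$, let $\Delta_I$ be the maximal minor on the columns $I$, taken in increasing order. These minors generate the homogeneous coordinate ring $\mca_{k,n}$ of $\Gr(k,n)$. It is a unique factorization domain in which each $\Delta_I$ is prime.

\begin{defn}[Rectangles seed]\label{rectangles}
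For $0\leq i\leq k$ and $0\leq j\leq n-k$, put
\[
p_{i,j}=\Delta_{[1,k-i]\cup[k-i+j+1,\,k+j]}.
\]
When $i=0$ or $j=0$ this is $\Delta_{[k]}$. The seed $\Sigma_{k,n}$ consists of $\Delta_{[k]}$ and the $p_{i,j}$ with $i,j\geq1$. Its mutable variables are those with $1\leq i<k$ and $1\leq j<n-k$, and its matrix is given by
\begin{equation}\label{yhat}
\hat y_{i,j}=\frac{p_{i-1,j}\;p_{i,j-1}\;p_{i+1,j+1}}{p_{i-1,j-1}\;p_{i+1,j}\;p_{i,j+1}}.
\end{equation}
\end{defn}

By Scott's theorem, $\mca_{k,n}=\mca(\Sigma_{k,n})$; see \cite{Scott} and \cite[Section 6.7]{FWZ}. The frozen variables are the $\Delta_I$ with $I$ a cyclic interval. Two standard ring isomorphisms send clusters to clusters: the cyclic shift and the complementation,
\begin{align*}
\rho_n&\colon\mca_{k,n}\to\mca_{k,n}, & \Delta_I&\mapsto\Delta_{I+1 \bmod n},\\
*&\colon\mca_{k,n}\to\mca_{n-k,n}, & \Delta_I&\mapsto\Delta_{[n]\setminus I}\qquad(k<n).
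\end{align*}

The ring $\mca_{k,n}$ is $\bbz^n$-graded by the degrees in the columns. The ratios \eqref{yhat} have degree zero, so each cluster variable $x$ is homogeneous. We denote its column degrees by $(\lambda_1,\dots,\lambda_n)$. They sum to $kd$, where $d$ is the \emph{degree} of $x$ in the Pl\"ucker coordinates. The \emph{support} of $x$ is $\{c\colon\lambda_c>0\}$. Cluster variables are irreducible \cite{GLS} and linearly independent \cite{CKLP}. In particular, the number $N_{k,n,d}$ of cluster variables of degree $d$ is finite.

\begin{defn}\label{tableaudefn}
Order monomials in the matrix entries lexicographically, with
\[
z_{11}>z_{21}>\dots>z_{k1}>z_{12}>z_{22}>\cdots.
\]
The leading monomial of a cluster variable $x$ of degree $d$ has the form $\prod_{i,j}z_{i,T(i,j)}$ for a unique semistandard tableau $T$ with $k$ rows and $d$ columns. We call $T=T(x)$ the \emph{tableau of $x$}.
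\end{defn}

This is the labeling used in \cite{CDFL,CDH}. There it is computed recursively, by keeping the term of each exchange relation whose tableau is larger in dominance order. Our monomial order refines dominance order on tableaux of a fixed content, so leading monomials obey the same recursion. The entry $c$ occurs $\lambda_c$ times in $T(x)$.

\begin{example}\label{quadratic}
One of the two quadratic cluster variables of $\mca_{3,6}$ is
\[
X=\Delta_{124}\Delta_{356}-\Delta_{123}\Delta_{456}=\Delta_{134}\Delta_{256}-\Delta_{234}\Delta_{156}.
\]
Its tableau has columns $124$ and $356$. Replacing $1,\dots,6$ by any six increasing elements of $[n]$ gives a cluster variable of $\mca_{3,n}$. The relabeling conjecture predicts conversely that, however large $n$ is, each six-element set is the support of only two cluster variables.
\end{example}

\section{Cluster variables in a coordinate subfield}\label{SubfieldSecn}

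In this section $\Sigma=(\mathbf x,\tilde B)$ is any seed of geometric type and $S\subset V$ is any subset. We write $\bbc(\mathbf x_S)$ for the field generated by $(x_i)_{i\in S}$.

\begin{defn}
The \emph{interior} $S^\circ$ is the set of mutable $j\in S$ such that $b_{ij}=0$ for all $i\notin S$. The \emph{restricted seed} $\Sigma|_S$ has variables $(x_i)_{i\in S}$, mutable indices $S^\circ$, and matrix $(b_{ij})_{i\in S,\,j\in S^\circ}$.
\end{defn}

The following standard observation says that mutations of $\Sigma|_S$ can be performed inside~$\Sigma$.

\begin{lem}\label{restriction}
Apply the same sequence of mutations at indices in $S^\circ$ to $\Sigma$ and to $\Sigma|_S$. The first resulting cluster is the union of the second with $\{x_i\colon i\notin S\}$.
\end{lem}

\begin{proof}
By \eqref{matrixmutation}, mutation at $j\in S^\circ$ preserves the vanishing of $b_{il}$ for $i\notin S$ and $l\in S^\circ$. It also commutes with passing to the submatrix on $S\times S^\circ$. Hence the two exchange relations \eqref{exchange} agree at every step.
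\end{proof}

The next lemma uses the divisibility condition imposed by Laurentness in two adjacent clusters, as in \cite[Section 4]{BFZ}.

\begin{lem}\label{nodenominator}
Let $z\in\bbc(\mathbf x_S)$ be a cluster variable of $\mca(\Sigma)$. Then $z$ is compatible with $x_j$ for every mutable $j\notin S^\circ$.
\end{lem}

\begin{proof}
We may assume that $z$ is not in $\mathbf x$. By Theorem~\ref{CaoLi}(1), it is enough to show $d_j(z)\leq0$. The Laurent expansion of $z$ involves only the variables indexed by $S$, so this is clear if $j\notin S$.

Suppose $j\in S$. Since $j\notin S^\circ$, there is an index $i\notin S$ with $b_{ij}\neq0$. Write $z=\sum_a c_ax_j^a$, where the $c_a$ are Laurent polynomials in the variables indexed by $S\setminus\{j\}$. Then
\[
z=\sum_a c_aP_j^{\,a}\,(x_j')^{-a}.
\]
Since $z$ is Laurent in the mutated cluster, each $c_aP_j^{\,a}$ is a Laurent polynomial in $(x_l)_{l\neq j}$. Thus $P_j$ divides $c_a$ whenever $a<0$.

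Define the \emph{width} of a nonzero Laurent polynomial to be its largest exponent of $x_i$ minus its smallest exponent of $x_i$. Width is nonnegative and additive on products. The binomial $P_j$ has width $|b_{ij}|>0$, whereas a nonzero $c_a$ has width zero. Therefore $c_a=0$ for all $a<0$.
\end{proof}

\begin{thm}\label{subfield}
The cluster variables of $\mca(\Sigma)$ lying in $\bbc(\mathbf x_S)$ are exactly the cluster variables of $\mca(\Sigma|_S)$. A set of such variables is compatible in $\mca(\Sigma)$ if and only if it is compatible in $\mca(\Sigma|_S)$.
\end{thm}

\begin{proof}
Every cluster of $\mca(\Sigma|_S)$ lies in $\bbc(\mathbf x_S)$, and by Lemma~\ref{restriction} it is contained in a cluster of $\mca(\Sigma)$.

Conversely, let $Z\subset\bbc(\mathbf x_S)$ be a compatible set of cluster variables of $\mca(\Sigma)$, and put
\[
Y=\{x_j\colon j\text{ is mutable and }j\notin S^\circ\}.
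\]
By Lemma~\ref{nodenominator}, the elements of $Z\cup Y$ are pairwise compatible. By Theorem~\ref{CaoLi}(2), some cluster $\mathbf x'$ contains $Z\cup Y$. Both $\mathbf x$ and $\mathbf x'$ contain $Y$, so Theorem~\ref{CaoLi}(3) joins them by a sequence of mutations along which every cluster contains $Y$. No element of $Y$ is exchanged in this sequence. In other words, all of the mutations take place at indices in $S^\circ$.

By Lemma~\ref{restriction}, $\mathbf x'$ is the union of a cluster of $\mca(\Sigma|_S)$ with $\{x_i\colon i\notin S\}$. The latter set is disjoint from $\bbc(\mathbf x_S)$, so $Z$ is contained in a cluster of $\mca(\Sigma|_S)$. Taking $Z$ to be a singleton gives the assertion about individual variables.
\end{proof}

\section{Relabeling columns}\label{StabilitySecn}

Let $k\leq m\leq n$. An increasing map $f\colon[m]\to[n]$, by which we always mean a strictly increasing one, induces an injective ring homomorphism
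\[
f_*\colon\mca_{k,m}\to\mca_{k,n},\qquad \Delta_I\mapsto\Delta_{f(I)}.
\]
Since $\mca_{k,n}$ is spanned by monomials in the Pl\"ucker coordinates, a $\bbz^n$-homogeneous element lies in the image of $f_*$ if and only if its support is contained in $f([m])$.

\begin{thm}\label{stability}
An element $x\in\mca_{k,m}$ is a cluster variable if and only if $f_*(x)$ is a cluster variable of $\mca_{k,n}$. A set of cluster variables of $\mca_{k,m}$ is compatible if and only if its image is compatible.
\end{thm}

\begin{proof}
Every increasing map is a composition of increasing maps that omit one value, so we may assume $m=n-1$.

First let $f$ be the inclusion $\iota\colon[n-1]\subset[n]$. In the seed $\Sigma_{k,n}$, let $S$ index $\Delta_{[k]}$ and the variables $p_{i,j}$ with $j\leq n-k-1$. These are the images under $\iota_*$ of the variables of $\Sigma_{k,n-1}$. By \eqref{yhat}, a mutable index $(i,j)$ with $j\leq n-k-2$ is in $S^\circ$. A mutable index $(i,n-k-1)$ is not, because $p_{i,n-k}$ appears in $\hat y_{i,n-k-1}$. So $S^\circ$ is the set of mutable indices of $\Sigma_{k,n-1}$. As the expression \eqref{yhat} does not involve $n$, the map $\iota_*$ identifies $\Sigma_{k,n-1}$ with $\Sigma_{k,n}|_S$. In particular its image lies in $\bbc(\mathbf x_S)$, and both claims follow from Theorem~\ref{subfield}.

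Now let $f$ omit an arbitrary value $c\in[n]$. Then
\begin{equation}\label{conjugate}
f_*=\rho_n^{\,c}\circ\iota_*\circ\rho_{n-1}^{\,1-c}.
\end{equation}
Indeed, the right hand side sends an index $i\geq c$ first to $i-c+1$ and then to $i+1$. It sends an index $i<c$ first to $i-c+n$ and then to $i$. The cyclic shifts permute clusters, so \eqref{conjugate} reduces the claims to the previous case.
\end{proof}

If $T$ is a tableau and $f$ is an increasing function on its set of entries, we write $f(T)$ for the tableau obtained by applying $f$ to each entry.

\begin{cor}[Relabeling conjecture]\label{tableaux}
Let $T$ be a rectangular semistandard tableau with $k$ rows whose set of entries is $E\subset[n]$, and let $f\colon E\to[n']$ be increasing. Then $T$ is the tableau of a cluster variable of $\mca_{k,n}$ if and only if $f(T)$ is the tableau of a cluster variable of $\mca_{k,n'}$.
\end{cor}

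\begin{proof}
Let $m=|E|$ and let $g\colon[m]\to[n]$ be the increasing map with image $E$. If $T=T(y)$ for a cluster variable $y$, then $y$ has support $E$, so $y=g_*(x)$ for some $x\in\mca_{k,m}$. By Theorem~\ref{stability}, $x$ is a cluster variable, and hence so is $(f\circ g)_*(x)$. Increasing maps respect the monomial order in Definition~\ref{tableaudefn}, so the tableau of $(f\circ g)_*(x)$ is $f(T)$. For the converse, apply the same argument to $f^{-1}$.
\end{proof}

\section{A substitution that raises the degree}\label{BraidSecn}

A \emph{quasi-automorphism} in the sense of Fraser \cite{QH} sends each mutable cluster variable to a mutable cluster variable multiplied by a Laurent monomial in the frozen variables. We need one such map.

\begin{thm}[{Fraser \cite[Section 5]{Braid}}]\label{braid}
Let $k\geq 2$, and let $N>k$ be a multiple of $k$. Let $\sigma$ be the rational map on $k\times N$ matrices which, for each $i\equiv1 \pmod k$, makes the replacement
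\[
(v_i,\;v_{i+1})\longmapsto\left(v_{i+1},\;\frac{\det(v_i,v_{i+2},\dots,v_{i+k})}{\det(v_{i+1},v_{i+2},\dots,v_{i+k})}\,v_{i+1}-v_i\right)
\]
and fixes the other columns. Here indices are read modulo $N$. Then $\sigma^*$ is a quasi-automorphism of the cluster structure on $\Gr(k,N)$.
\end{thm}

The map $\sigma$ acts periodically and is subject to a divisibility condition on $N$. Theorem~\ref{stability} lets us avoid both features. We spread out the columns of a cluster variable so that $\sigma$ affects only one of them, apply $\sigma$, and then discard the unused columns.

\begin{prop}\label{substitution}
Let $k\geq3$, and let $x\in\mca_{k,m}$ be a cluster variable of degree $d$ which has degree one in the first column. Then
\begin{equation}\label{xplus}
x^+=\Delta_{\{1\}\cup[3,k+1]}\cdot x(v_2,v_{k+2},\dots,v_{m+k})-\Delta_{[2,k+1]}\cdot x(v_1,v_{k+2},\dots,v_{m+k})
\end{equation}
is a cluster variable of $\mca_{k,m+k}$ of degree $d+1$.
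\end{prop}

\begin{proof}
Put $N=(m+2)k$. Define $f\colon[m]\to[N]$ by $f(1)=2$ and $f(j)=jk+3$ for $j\geq2$, and abbreviate $\mathbf u=(v_{f(2)},\dots,v_{f(m)})$. By Theorem~\ref{stability}, $f_*(x)=x(v_2,\mathbf u)$ is a cluster variable. It is mutable, because its support contains no two cyclically adjacent columns.

Since $k\geq3$, the map $\sigma$ fixes the columns in $\mathbf u$. By linearity in the first argument, $\sigma^*f_*(x)=y/\Delta_{[2,k+1]}$, where
\[
y=\Delta_{\{1\}\cup[3,k+1]}\cdot x(v_2,\mathbf u)-\Delta_{[2,k+1]}\cdot x(v_1,\mathbf u)\in\mca_{k,N}.
\]
By Theorem~\ref{braid}, there are a mutable cluster variable $z$ and coprime monomials $M,M'$ in the frozen variables such that $My=M'z$. A prime factor of $M$ would divide $z$. As $z$ is irreducible and is not a scalar multiple of a frozen variable, we have $M=1$.

Next we show that no frozen variable divides $y$. The support of $y$ is contained in $[k+1]\cup\{f(2),\dots,f(m)\}$. The only cyclic intervals of size $k$ in this set are $[k]$ and $[2,k+1]$, so there are two cases to exclude.
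\begin{itemize}
\item Setting $v_1=v_3$ kills $\Delta_{[k]}$, and sends $y$ to $-\Delta_{[2,k+1]}\,x(v_3,\mathbf u)\neq0$.
\item Setting $v_2=v_3$ kills $\Delta_{[2,k+1]}$, and sends $y$ to $\Delta_{\{1\}\cup[3,k+1]}\,x(v_3,\mathbf u)\neq0$.
\end{itemize}
Thus $M'=1$, and $y=z$ is a cluster variable.

Finally, $y=g_*(x^+)$, where $g\colon[m+k]\to[N]$ is the identity on $[k+1]$ and sends $k+j$ to $f(j)$ for $j\geq2$. This map is increasing, so $x^+$ is a cluster variable by Theorem~\ref{stability}.
\end{proof}

\begin{example}
For $k=m=3$ and $x=\Delta_{123}$, formula \eqref{xplus} gives $\Delta_{134}\Delta_{256}-\Delta_{234}\Delta_{156}$. This is the variable $X$ of Example~\ref{quadratic}.
\end{example}

\begin{cor}\label{multilinear}
For every $k\geq3$ and $d\geq1$, the algebra $\mca_{k,kd}$ has a cluster variable of degree $d$ that is linear in every column.
\end{cor}

\begin{proof}
For $d=1$ take $\Delta_{[k]}$. If $x$ is linear in every column then so is $x^+$, and we can iterate Proposition~\ref{substitution}.
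\end{proof}

When $k=3$, Corollary~\ref{multilinear} also follows from the theorem of Fomin and Pylyavskyy that the invariant of a planar tree is a cluster variable \cite[Section 8]{FP}.

\section{Counting cluster variables}\label{CountSecn}

Let $c_{k,m,d}$ be the number of cluster variables of degree $d$ in $\mca_{k,m}$ whose support is all of~$[m]$.

\begin{thm}\label{polynomial}
For all $d\geq1$ and $n\geq k$,
\begin{equation}\label{binomial}
N_{k,n,d}=\sum_{m=k}^{kd}c_{k,m,d}\binom nm.
\end{equation}
If $k\geq3$, this polynomial in $n$ has degree exactly $kd$.
\end{thm}

\begin{proof}
The support of a cluster variable of degree $d$ has at least $k$ and at most $kd$ elements. Fix an $m$-subset $E\subset[n]$, and let $f\colon[m]\to[n]$ be the increasing map with image $E$. By Theorem~\ref{stability}, $f_*$ is a degree-preserving bijection from the cluster variables of $\mca_{k,m}$ with full support to the cluster variables of $\mca_{k,n}$ with support $E$. Summing over $E$ gives \eqref{binomial}. When $k\geq3$, we have $c_{k,kd,d}>0$ by Corollary~\ref{multilinear}.
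\end{proof}

The hypothesis $k\geq3$ is needed, since for $k\leq2$ every cluster variable is a Pl\"ucker coordinate.

There is a version of \eqref{binomial} in which $k$ varies as well. Call a cluster variable of degree $d$ \emph{reduced} if $0<\lambda_c<d$ for every column $c$. Let $e_{a,m,d}$ be the number of reduced cluster variables of degree $d$ in $\mca_{a,m}$.

\begin{cor}\label{trinomial}
For $d\geq2$,
\[
N_{k,n,d}=\sum_{0<a<m\leq n}e_{a,m,d}\binom nm\binom{n-m}{k-a}.
\]
\end{cor}

\begin{proof}
Complementation preserves the degree and replaces each $\lambda_c$ by $d-\lambda_c$. Conjugating Theorem~\ref{stability} by it, we get a bijection from the cluster variables of degree $d$ in $\mca_{k,n}$ with $\lambda_c=d$ to the cluster variables of degree $d$ in $\mca_{k-1,n-1}$. This bijection preserves the remaining column degrees.

Now sort the cluster variables of degree $d$ by the sets $E=\{c\colon0<\lambda_c<d\}$ and $F=\{c\colon\lambda_c=d\}$. The set $E$ is nonempty, as otherwise the variable would be a multiple of $\Delta_F^d$ and hence reducible. Put $m=|E|$ and $a=k-|F|$. Then $\sum_{c\in E}\lambda_c=ad$, so $0<a<m$. Deleting the columns of degree zero and then the columns in $F$ shows that exactly $e_{a,m,d}$ cluster variables have the given pair $(E,F)$.
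\end{proof}

\begin{cor}\label{cubic}
For every $n\geq3$ we have $N_{3,n,3}=24\binom n8+9\binom n9$.
\end{cor}

\begin{proof}
By Theorem~\ref{polynomial}, we need the numbers $c_{3,m,3}$ for $m\leq9$. Scott's classification in finite type \cite{Scott} shows that there are no cubic cluster variables for $m\leq7$, and that there are $24$ for $m=8$. By \eqref{binomial}, $c_{3,m,3}=0$ for $m\leq7$ and $c_{3,8,3}=24$.

A cubic cluster variable with support $[9]$ is linear in every column. We count these using the webs of \cite{FP}. Fraser proved that every cluster variable of $\mca_{3,9}$ is the invariant of an indecomposable arborizable web \cite[Section 9]{Braid}. An arborizing step requires two isomorphic subtrees attached to the same boundary vertices, so no such step is available when each boundary vertex has degree one. The web is therefore already a tree. Conversely, each planar tree gives a cluster variable, and distinct trees give distinct elements of the web basis \cite{FP}.

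It remains to count planar bipartite trees with nine black leaves and trivalent interior vertices. If there are $w$ white and $b$ black interior vertices, then $w+b=7$ and $3w=9+3b$, whence $w=5$ and $b=2$. The two black interior vertices have a common white neighbor, which carries one leaf. Each of the other four white vertices carries two leaves. The planar tree is determined by the position of its single unpaired leaf, so $c_{3,9,3}=9$.
\end{proof}

\begin{rmk}\label{remaining}
Inverting \eqref{binomial} gives
\[
c_{k,m,d}=\sum_{n=k}^{m}(-1)^{m-n}\binom mn N_{k,n,d}.
\]
Thus the values of $N_{k,n,d}$ with $n\leq kd$ determine all of the others. In particular, the formulas proposed in \cite{CDH} for $N_{3,n,4}$ and $N_{4,n,3}$ hold for all $n$ as soon as they hold for $n\leq12$. Since the algebras involved have infinite type, a search by mutation supplies only lower bounds for these finitely many numbers, and we have not established matching upper bounds.
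\end{rmk}

\end{document}
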